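\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\An{\mathrm{An}}
\def\ii{\mathrm{i}}
\def\re{\operatorname{Re}}
\def\ind{\mathbf{1}}

\title{\Large\bf Robust perfect adaptation in stochastic reaction networks\\ with uncertain kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some outputs of a reaction network have zero steady-state sensitivity to a given reaction, whatever the rate laws may be. For deterministic models, all such instances of robust perfect adaptation are described by the law of localization. We solve the corresponding problem for stochastic models. We allow arbitrary stoichiometry, regulation and conservation laws. Each reaction is either first-order or \emph{uncertain}, meaning that its propensity is an arbitrary function of its regulators. Under a stability assumption, we prove that the stationary distribution of a set of species is insensitive to an uncertain reaction in exactly two situations: the reaction changes nothing upstream of the set, or it serves a station, outside the set, of an open migration network with Poisson input. A mean copy number or mean flux is insensitive exactly when a linear integrator expresses it through such distributions. Intrinsic noise destroys every other adaptation property of the deterministic model. The proof rests on a converse of Burke's output theorem for Ornstein--Uhlenbeck processes, and on a rigidity argument that derives the Harrison--Williams skew-symmetry condition from the insensitivity of a single marginal.
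\end{abstract}

\section{Introduction}\label{sec:intro}

Many species inside a cell are present in small numbers, and their dynamics is then modeled by a continuous time Markov chain instead of a system of rate equations. The rate laws in such a model are seldom known with precision. One therefore wants to know which reactions matter for a given output, and which outputs are robust. This is the purpose of sensitivity analysis.

Gupta and Khammash \cite{GK14} proved that the sensitivities of a network with several time-scales can be computed from a reduced model, and that steady-state sensitivities are limits of finite-time ones. These results apply once the propensities have been specified. The propensities of a reduced model are averages over the fast dynamics, so they are typically not of mass-action form, and often even their form is unknown. This leads to the structural question behind the study of robustness: \emph{which steady-state sensitivities vanish for every choice of the kinetics?} An output with this property is said to exhibit robust perfect adaptation.

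For deterministic models the answer is known. The \emph{law of localization} of Okada and Mochizuki \cite{OM} says that a perturbation inside a subnetwork of index zero, called a buffering structure, leaves all steady-state concentrations and fluxes outside it unchanged. Hirono, Gupta and Khammash \cite{HGK} showed that all kinetics-independent adaptation arises in this way. Related results appear in \cite{BF,HHK,KTV}.

For stochastic models the moment equations are not closed, and a nonlinear propensity converts a change in the fluctuations into a change in the mean \cite{PBE}. Two mechanisms of exact adaptation are nevertheless known. The first is integral feedback, as in the antithetic controller \cite{BGK,Aoki}. It is shown in \cite{GK22} that a linear integrator is necessary and sufficient for \emph{maximal} adaptation, in which the mean output depends on only two reactions. The second mechanism is Burke's theorem \cite{Burke,Kelly}: a queue with Poisson input has Poisson output, regardless of its service rates. Levine and Hwa \cite{LH} used the related product-form distributions to explain why noise does not propagate along many metabolic pathways. To our knowledge, it has not been known whether there are other mechanisms, or which buffering structures remain exact in the presence of noise.

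The aim of this paper is to show that there are no other mechanisms, and thereby to obtain the stochastic counterpart of the characterization in \cite{HGK}. To see what is involved, consider the network
\begin{align}\label{chain}
\emptyset\longrightarrow bS_1,\qquad S_1\longrightarrow S_2,\qquad S_2\longrightarrow\emptyset .
\end{align}
In the deterministic model, the steady state of $S_2$ does not depend on the second reaction, for any burst size $b$. In the stochastic model with $b=1$, the same is true of the whole stationary distribution of $S_2$. With $b=2$ it is true of the mean if the third reaction is first-order, but not if the third reaction has an arbitrary rate law. Our main result, Theorem \ref{main}, decides all such questions by a condition on the reaction graph and a system of linear equations.

The difficult part is necessity. The stationary distribution is unknown, we are only told that one of its marginals or moments does not move, and we must exclude cancellations in networks with arbitrary feedback. We proceed in four steps. First we let the volume grow and perturb the propensities on the scale of the fluctuations, which produces diffusions with nonlinear drifts. Next we examine the second-order response to a rapidly oscillating perturbation. It turns the insensitivity of one marginal into an identity for the stationary covariance. We then show that this identity spreads to all upstream species, where it becomes the skew-symmetry condition of Harrison and Williams \cite{HW}. That condition is known to characterize product-form laws for reflected Brownian motions and related diffusions \cite{HW,OO}, but here no product form is assumed. Finally we combine skew-symmetry with the sign pattern of the stoichiometry and with an averaging argument that detects its arithmetic.

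The scope of the result is as follows. The disturbed reaction is always uncertain, so we do not classify adaptation to a single rate constant. A reaction with a prescribed nonlinear rate law has to be treated as uncertain. Our conditions remain sufficient for such a law, but we do not claim that they are necessary.

Section \ref{sec:model} contains the definitions, and Section \ref{sec:main} states the main result and two consequences. The proofs are in Section \ref{sec:proofs}, apart from a diffusion limit which is deferred to the Appendix. Section \ref{sec:example} gives examples.

\section*{Notation}
We write $\N_0$ for the nonnegative integers. Vectors are columns, linear forms are rows, and inequalities between vectors hold entrywise. The $i$-th entry of a vector $x$ is $x_i$ or $x(i)$, and $x_J=(x_j)_{j\in J}$. A linear map is \emph{stable} if its eigenvalues have negative real parts. A property holds for \emph{generic} values of a parameter if it holds outside the zero set of a nonzero polynomial. The span of the stoichiometric vectors is denoted by $W$, and $\phi_i$ is the form $x\mapsto x_i$ on $W$. Jacobians act on $W$, and positive definiteness of a covariance matrix refers to forms on $W$.

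\section{Networks with uncertain kinetics}\label{sec:model}

Consider $d$ species and finitely many reactions. Reaction $l$ has a reactant vector $\nu_l\in\N_0^d$, a stoichiometric vector $\zeta_l\in\Z^d\setminus\{0\}$ with $\nu_l+\zeta_l\ge0$, and a set $I_l$ of \emph{regulators} which contains the support of $\nu_l$. In particular, a reaction is regulated by every species that it decreases. We assume that each species is changed by some reaction. Every reaction is declared to be of one of two kinds.
\begin{itemize}
\item A \emph{first-order} reaction has a single reactant molecule, of species $i(l)$, and no other regulator. Its propensity is $\lambda_l(x)=c_lx_{i(l)}$ for some $c_l>0$.
\item An \emph{uncertain} reaction may have as its propensity any nonnegative function $\lambda_l$ of $x_{I_l}$ which is positive exactly when $x\ge\nu_l$. If $I_l=\emptyset$, this is a positive constant.
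\end{itemize}
It is permitted to declare all reactions uncertain. A \emph{kinetics} $\lambda$ is a choice of all the propensities. It defines a Markov chain $X$ with generator
\begin{align*}
\mathbb{A}g(x)=\sum_l\lambda_l(x)\big(g(x+\zeta_l)-g(x)\big).
\end{align*}
The closed irreducible sets $\mathcal S\subset\N_0^d$ do not depend on the kinetics. We call $\lambda$ \emph{stable} on $\mathcal S$ if the chain is non-explosive and positive recurrent there, and $X$ and all the $\lambda_l(X)$ have finite stationary means. Expectations refer to the stationary distribution. For a stable kinetics we have the flux balance
\begin{align}\label{balance}
\sum_l\zeta_l\,\E\lambda_l(X)=0 .
\end{align}

An \emph{output} is either the stationary law of $X_J$ for a set $J$ of species, or the stationary mean of a function
\begin{align}\label{output}
o(x)=\alpha x+\sum_l\beta_l\lambda_l(x),
\end{align}
where the row $\alpha$ and the numbers $\beta_l$ are fixed. This includes mean copy numbers and mean fluxes.

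\begin{definition}\label{def:adapt}
An output \emph{adapts} to an uncertain reaction $k$ if the following holds for generic first-order rate constants $c=(c_l)$. Any two kinetics that have these constants, differ only in $\lambda_k$, and are stable on the same set $\mathcal S$, give the same output on $\mathcal S$.
\end{definition}

\subsection{Shielded sets and integrators}

Draw an arrow $i\to j$ if some reaction regulated by $i$ changes $j$. Let $\An(J)$ consist of $J$ and all species from which a directed path leads to $J$. The \emph{upstream network} $\mathcal N_J$ has the species $\An(J)$ and the reactions that change at least one of them, with all vectors restricted to $\An(J)$. The regulators of these reactions lie in $\An(J)$, so $X_{\An(J)}$ is the Markov chain of $\mathcal N_J$.

\begin{definition}\label{def:module}
Let $U$ be a nonempty set of species, partitioned into \emph{stations} $q$. Suppose that each station carries a nonnegative integer vector $\sigma_q$ with support $q$. We call $U$ a \emph{migration module} if the following hold.
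\begin{itemize}
\item[(A)] Every reaction that changes, or is regulated by, a species of $U$ is an arrival or a departure. An \emph{arrival} at $q$ has $I_l=\emptyset$ and $\zeta_l=\sigma_q$. A \emph{departure} from $q$ has $I_l=q$ and $\zeta_l=p_l-\sigma_q$, where either $p_l=\sigma_{q'}$ for another station $q'$, or $p_l\ge0$ vanishes on $U$. In the last case the departure is an \emph{exit}.
\item[(B)] The departures from any one station are all first-order, or all have the same stoichiometric vector.
\item[(C)] Every station lies on a route that starts with an arrival and ends with an exit.
\end{itemize}
\end{definition}

\begin{definition}\label{def:shield}
A set $J$ is \emph{shielded} from an uncertain reaction $k$ if either $k$ changes no species of $\An(J)$, or $\mathcal N_J$ has a migration module in which $k$ is a departure from a station disjoint from $J$.
\end{definition}

Note that the empty set is always shielded.

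\begin{definition}\label{def:int}
Fix the rate constants $c$. A row $r\in\R^d$ is an \emph{integrator} for the output \eqref{output} and the reaction $k$ if
\begin{itemize}
\item[(A)] $\beta_l+r\zeta_l=0$ for $l=k$, and for every uncertain $l$ such that $I_l$ is not shielded from $k$;
\item[(B)] on $W$, the form $\alpha+\sum_{l\text{ first-order}}(\beta_l+r\zeta_l)c_l\phi_{i(l)}$ is a linear combination of those $\phi_j$ for which $\{j\}$ is shielded from $k$.
\end{itemize}
\end{definition}

\subsection{Stability}

If a network has no stable kinetics, or always goes extinct, then its outputs adapt for trivial reasons. To obtain necessary conditions we assume that it can be operated stably at large volumes $N$, for at least one choice of rate laws.

\begin{assumption}\label{ass}
There are a point $x^*\in(0,\infty)^d$ and \emph{reference} kinetics $\lambda^N$, with first-order constants independent of $N$, such that the following hold. Let $B_\delta=\{x:\|x/N-x^*\|_\infty\le\delta\}$.
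\begin{itemize}
\item[(A)] Uniformly for $x/N$ near $x^*$ we have $\lambda^N_l(x)=N\mu_l(x/N)+O(1)$, where $\mu_l$ is a positive $C^2$ function of the coordinates in $I_l$. Moreover $\sum_l\mu_l(x^*)\zeta_l=0$, and $A^*=\sum_l\zeta_l\nabla\mu_l(x^*)$ is stable on $W$.
\item[(B)] For each $\delta>0$ there is $\epsilon>0$ with the following property. For every $y$ with $\|y-x^*\|<\epsilon$ there are closed irreducible sets $\mathcal S_N$, containing points $x^N=Ny+O(1)$, such that any sequence of kinetics with $e^{-\epsilon}\lambda^N\le\tilde\lambda^N\le e^{\epsilon}\lambda^N$ is stable on $\mathcal S_N$ for large $N$ and satisfies
\begin{align*}
\limsup_{N\to\infty}\ \E\Big[\Big(N+\|X\|+\sum_l\tilde\lambda^N_l(X)\Big)\ind_{\{X\notin B_\delta\}}\Big]<\infty .
\end{align*}
\end{itemize}
\end{assumption}

Part (A) is the standing hypothesis of the deterministic theory. Part (B) says that the stationary distribution stays near this equilibrium under small relative changes of the rates. We also give a version of our result that does not use (B). From now on, $Q$ is the positive definite quadratic form on $W$ with $\nabla Q(z)A^*z=-\|z\|^2$.

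\begin{remark}\label{rem:ass}
Part (B) follows from (A) if $\N_0^d$ is irreducible and the reference kinetics is mass-action of order at most one. The regulator sets may be arbitrary. Indeed, let $z=x/N-x^*$ and $V=((Q(z)-\delta')^+)^2$, where $\delta'>0$ is so small that $\{Q\le2\delta'\}\subset B_\delta$. The perturbed drift of $z$ is $A^*z+O(\epsilon(1+\|z\|))$. So for small $\epsilon$,
\begin{align*}
\mathbb AV\le-(Q(z)-\delta')^+\|z\|^2+O\big((1+\|z\|)^3/N\big),
\end{align*}
and the Foster--Lyapunov criterion \cite{MT} gives (B).
\end{remark}

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds, and let $k$ be an uncertain reaction.
\begin{itemize}
\item[(A)] The law of $X_J$ adapts to $k$ if and only if $J$ is shielded from $k$.
\item[(B)] The mean of \eqref{output} adapts to $k$ if and only if an integrator exists for generic $c$.
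\end{itemize}
The ``if'' statements hold without Assumption \ref{ass}.
\end{theorem}

When adaptation fails, the failure is as large as the fluctuations themselves. It is also visible when the equilibrium is only metastable. To state this, define the \emph{truncated chain} on $B_\delta$ by starting from a state $x^N$ and redirecting to $x^N$ every jump that would leave $B_\delta$, as in \cite{GMK}.

\begin{theorem}\label{quant}
Suppose that Assumption \ref{ass} holds and that the condition in part (A) or (B) of Theorem \ref{main} fails. Then there are two sequences of kinetics, as close in ratio to $\lambda^N$ as we wish and differing only in reaction $k$, with the following property for large $N$. In case (A), the two stationary laws of $X_J$ are at a total variation distance bounded away from zero. In case (B), the two means differ by at least a constant times $\sqrt N$. If only part (A) of Assumption \ref{ass} holds, the same is true of the truncated chains, for small $\delta$ and suitable $x^N$.
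\end{theorem}

If $\mathcal S_N$ is finite, the output is a rational function of the values of the propensities. In that case a failure for one kinetics implies a failure for almost every kinetics on $\mathcal S_N$.

\subsection{What remains of the law of localization}

\begin{corollary}\label{cor:loc}
Suppose that Assumption \ref{ass} holds, all reactions are uncertain, and $W=\R^d$. Then the mean of $X_j$ adapts to $k$ if and only if its whole law does, that is, if and only if $\{j\}$ is shielded from $k$.
\end{corollary}
\begin{proof}
Part (B) of Definition \ref{def:int} says that $\phi_j$ is a combination of shielded coordinates, and the coordinates are linearly independent.
\end{proof}

In particular, the mean of $X_j$ then responds to every reaction of $\mathcal N_{\{j\}}$ that has two regulators. It also responds to every reaction of $\mathcal N_{\{j\}}$ whose substrate is produced catalytically. This is so whatever buffering structures the network contains.

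\subsection{An internal model principle}

\begin{corollary}\label{cor:imp}
Suppose that Assumption \ref{ass} holds, the graph of arrows is strongly connected, and some reaction has a regulator that it does not decrease. Then no law of a nonempty set of species adapts to any uncertain reaction $k$. If the mean of \eqref{output} adapts to $k$, then for generic $c$ there is a row $r$ such that on every $\mathcal S$, and for every kinetics,
\begin{align*}
\mathbb A(rx)=o^*-o(x).
\end{align*}
The constant $o^*$ depends only on $\mathcal S$, on $c$, and on the rates of the unregulated reactions other than $k$.
\end{corollary}
\begin{proof}
A migration module contains all its ancestors, so it would contain every species. This is impossible, because a departure decreases all its regulators. Thus only the empty set is shielded, and the claim follows from Definition \ref{def:int}.
\end{proof}

In such a network, adaptation to \emph{one} uncertain reaction forces a linear combination of copy numbers to integrate the error. It therefore forces adaptation to all regulated uncertain reactions at once. This has no deterministic analogue, since a buffering structure protects only against the reactions that it contains.

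\section{Proofs}\label{sec:proofs}

We prove sufficiency in Section \ref{sec:suff}. Sections \ref{sec:diff}--\ref{sec:module} carry out the four steps described in the introduction, and Section \ref{sec:final} combines them.

\subsection{Sufficiency}\label{sec:suff}

An \emph{open migration process} is a system of stations with independent Poisson arrivals and fixed routing probabilities, in which the departure rate of a station depends only on its own level. We use the following form of Burke's theorem \cite[Section 2.4]{Kelly}. Suppose that the process is irreducible and positive recurrent. Then its stationary law is a product, and the factor of a station depends only on its departure rates and its throughput. The throughputs are determined by the arrival rates and the routing. In stationarity the exit streams are independent Poisson processes, and their past up to time $t$ is independent of the levels at time $t$.

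Let $J$ be shielded from $k$, and let the kinetics be stable on $\mathcal S$. The chain $X_{\An(J)}$ is irreducible and positive recurrent on the projection $\mathcal S'$ of $\mathcal S$. If $k$ is not a reaction of $\mathcal N_J$, its generator does not involve $\lambda_k$ and we are done.

Otherwise let $U$ be the module, let $q_0$ be the station of $k$, and put $Y=X_{\An(J)\setminus U}$. Each $X_q$ moves along a line in steps $\pm\sigma_q$. Number the points of this line so that some departure is possible exactly at the levels $\ge1$. By (C) of Definition \ref{def:module}, the chain can reach a state where all levels are nonnegative. They then remain so, and hence they are nonnegative throughout $\mathcal S'$. From any state we can bring all levels to zero, and then raise them at will without changing $Y$. Thus for some $y_0$, the set $\mathcal S'$ contains all states with nonnegative levels and $Y=y_0$.

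By (A) and (B), the levels form an open migration process whose routing does not involve $\lambda_k$. Start it from its stationary law $\bigotimes_q\pi_q$, with $Y(0)=y_0$. The process $Y$ is driven by the exit streams and by reactions that do not involve $U$. By Burke's theorem, the law of the chain at time $t$ is $\bigotimes_q\pi_q\otimes\mathrm{Law}(Y(t))$, and only the factor $\pi_{q_0}$ depends on $\lambda_k$. Letting $t\to\infty$ shows that the stationary law of $X_J$ does not depend on $\lambda_k$.

Now let $r$ be an integrator. By \eqref{balance}, the mean of $o$ equals the mean of $\alpha x+\sum_l(\beta_l+r\zeta_l)\lambda_l(x)$. On $\mathcal S$ this function is a constant plus a combination of shielded coordinates and of propensities $\lambda_l$ with $l\ne k$ and $I_l$ shielded. Hence its mean does not depend on $\lambda_k$. This proves both ``if'' statements.

\subsection{Passage to diffusions}\label{sec:diff}

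An \emph{operating point} is a triple $\theta=(y,v,t)$. Here $y$ is a positive vector of concentrations, $v$ is a positive vector of fluxes with $\sum_lv_l\zeta_l=0$, and $t$ consists of real slopes $t_{li}$, one for each uncertain $l$ and each $i\in I_l$. We set
\begin{align*}
\rho_l=\sum_{i\in I_l}t_{li}\phi_i\ \ (l\text{ uncertain}),\qquad
c_l=\frac{v_l}{y_{i(l)}},\ \ \rho_l=c_l\phi_{i(l)}\ \ (l\text{ first-order}),\qquad A=\sum_l\zeta_l\rho_l .
\end{align*}
Assumption \ref{ass} provides an operating point $\theta^*$ with $y=x^*$, $v=\mu(x^*)$ and $A=A^*$.

The map $\theta\mapsto c$ is a submersion at $\theta^*$, and hence open near $\theta^*$. To see this, take a variation $\dot c$, and put $b_l=\dot c_lx^*_{i(l)}$ for first-order $l$ and $b_l=0$ otherwise. Then $\dot c$ is produced by the variation $\dot y=-A^{-1}\sum_lb_l\zeta_l$, $\dot v_l=\rho_l\dot y+b_l$, which respects the flux balance.

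Call an uncertain reaction $m$ \emph{dispersive} if, for some reaction $l$, the restriction of $\zeta_l$ to $I_m$ is not an integer multiple of the restriction of $\zeta_m$. Such a reaction can sense a fast phase variable that it does not itself change. We will use this to inject noise in the direction $\zeta_m$. The \emph{admissible} noise matrices are
\begin{align*}
D=D_0:=\sum_lv_l\zeta_l\zeta_l^T\qquad\text{and}\qquad D=D_0+\kappa_m(v)\,\zeta_m\zeta_m^T\quad(m\text{ dispersive}),
\end{align*}
where $\kappa_m(v)>0$ is given by the next proposition.

A \emph{perturbation} is a family $f=(f_l)$, where $f_l$ is a smooth, bounded, Lipschitz function of $\xi_{I_l}$, and $f_l=0$ for first-order $l$. If $A$ is stable, the diffusion on $W$ defined by
\begin{align}\label{sde}
d\xi=\Big(A\xi+\sum_l\zeta_lf_l(\xi)\Big)dt+D^{1/2}dB
\end{align}
has a unique stationary law $\pi_f$, because it is nondegenerate and has a quadratic Lyapunov function. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, $\pi_f$ is the only probability measure under which $\mathcal LG$ has mean zero for all $G\in C_c^\infty(W)$, where $\mathcal L$ is the generator of \eqref{sde}. Together with the Lyapunov bound, this shows that
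\begin{align}\label{cont}
\pi_{f^n}\to\pi_f\text{ weakly, whenever }f^n\to f\text{ boundedly and locally uniformly.}
\end{align}
For the output \eqref{output}, define
\begin{align}\label{control}
r=-\Big(\alpha+\sum_l\beta_l\rho_l\Big)A^{-1},\qquad \Delta_l=\beta_l+r\zeta_l .
\end{align}
The number $\Delta_l$ is the deterministic sensitivity of the output to reaction $l$.

\begin{proposition}\label{prop:limit}
Suppose that Assumption \ref{ass} holds. There are a neighbourhood $\Theta_0$ of $\theta^*$, on which $A$ is stable, and positive functions $\kappa_m(v)$, with the following property. For each $\theta\in\Theta_0$, admissible $D$ and perturbation $f$, there are kinetics $\tilde\lambda^N$ with first-order constants $c(\theta)$, stable on $\mathcal S_N$ for large $N$, such that the law of $(X-x^N)/\sqrt N$ converges to $\pi_f$ and
\begin{align}\label{meanlimit}
\frac{\E\, o(X)-N(\alpha y+\sum_l\beta_lv_l)}{\sqrt N}\longrightarrow\sum_l\Delta_l\int f_l\,d\pi_f .
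\end{align}
The propensity $\tilde\lambda_l^N$ depends on $f$ only through $f_l$, while $\mathcal S_N$ and $x^N$ do not depend on $f$. The ratios $\tilde\lambda^N/\lambda^N$ can be kept as close to $1$ as we wish. Under part (A) of the assumption alone, the same limits hold for the truncated chains.
\end{proposition}

The proof is in the Appendix.

\subsection{A converse of Burke's theorem for Ornstein--Uhlenbeck processes}\label{sec:burke}

Let $A$ be stable, let $D$ be positive definite, and let $\Sigma$ be the solution of $A\Sigma+\Sigma A^T+D=0$.

\begin{lemma}\label{lem:burke}
Let $\zeta\in W$, and let $\varphi$ and $\psi\neq0$ be forms. Suppose that the stationary law of $\varphi\xi$ for the diffusion
\begin{align*}
d\xi=\big(A\xi+\zeta f(\psi\xi)\big)dt+D^{1/2}dB
\end{align*}
is the same for all real trigonometric polynomials $f(u)=\sum_\omega a_\omega e^{\ii\omega u}$ with real frequencies. Then one of the functions
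\begin{align*}
\varphi e^{A\tau}\zeta\qquad\text{and}\qquad\varphi e^{A\tau}\big(2(\psi\zeta)A\Sigma\psi^T+(\psi D\psi^T)\zeta\big)
\end{align*}
vanishes for all $\tau$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
h(\tau)=\varphi e^{A\tau}\zeta,\quad g(\tau)=\psi e^{A\tau}\zeta,\quad C(\tau)=\varphi e^{A\tau}\Sigma\psi^T,\quad R(\tau)=\psi e^{A\tau}\Sigma\psi^T,
\end{align*}
and let $d_0=-R'(0)=\psi D\psi^T/2>0$. By analyticity, it suffices to prove that $H=h\,(d_0h+g(0)C')$ vanishes identically.

\emph{Step 1: the second-order response.} For a form $\vartheta$, let $\vartheta_\tau=\vartheta e^{A\tau}$ and $M(\vartheta)=e^{\vartheta\Sigma\vartheta^T/2}\,\E e^{\ii\vartheta\xi}$, where $\xi$ is stationary for the perturbation $\epsilon f$. The unperturbed semigroup at time $\tau$ maps $e^{\ii\vartheta\xi}$ to $\exp(\ii\vartheta_\tau\xi-\vartheta\Sigma\vartheta^T/2+\vartheta_\tau\Sigma\vartheta_\tau^T/2)$. Apply the perturbed generator to this function, take the stationary mean, and integrate over $\tau$. The result is
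\begin{align*}
M(\vartheta)=1+\epsilon\sum_\omega a_\omega\int_0^\infty\ii(\vartheta_\tau\zeta)\,e^{-\omega^2R(0)/2-\omega\vartheta_\tau\Sigma\psi^T}M(\vartheta_\tau+\omega\psi)\,d\tau .
\end{align*}
The function $M$ is locally bounded, uniformly in $\epsilon$, so iteration gives an expansion with remainder $O(\epsilon^3)$. The coefficient of $\epsilon^2$ in $M(s\varphi)$ is $-\sum a_\omega a_{\omega'}T(\omega,\omega')$, where
\begin{align*}
T(\omega,\omega')&=\int_0^\infty\!\!\int_0^\infty sh(\tau)\big[sh(\tau+u)+\omega g(u)\big]e^{\mathcal E}\,du\,d\tau,\\
\mathcal E&=-\tfrac12(\omega+\omega')^2R(0)+\omega\omega'\big(R(0)-R(u)\big)-\omega sC(\tau)-\omega'sC(\tau+u).
\end{align*}
This coefficient vanishes for all real $f$. By polarization, $T(\omega,\omega')+T(\omega',\omega)=0$ for all real $\omega$, $\omega'$ and $s$.

\emph{Step 2: high frequencies.} Fix $b\in\R$ and a small $z\ne0$. Take $\omega=n+b/n$, $\omega'=-n$ and $s=nz$, and let $n\to\infty$. We have $R(u)<R(0)$ for $u>0$, because the increments of the unperturbed process are nondegenerate. Hence $R(0)-R(u)\ge M_1(u\wedge1)$ for some $M_1>0$. Also $|C(\tau+u)-C(\tau)|\le M_2(u\wedge1)$. So if $M_2|z|<M_1/4$ and $n$ is large, both integrands are bounded by a constant times
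\begin{align*}
n^2|h(\tau)|\big(|h(\tau+u)|+|g(u)|\big)e^{-M_1n^2(u\wedge1)/2}.
\end{align*}
The region $u\ge1$ is negligible. In the rest we rescale $u$ by $n^{2}$ and use dominated convergence to get
\begin{align*}
T(\omega,\omega')\to\int_0^\infty\frac{zh\,(zh+g(0))}{d_0-zC'}\,e^{-zbC}d\tau,\qquad
T(\omega',\omega)\to\int_0^\infty\frac{zh\,(zh-g(0))}{d_0+zC'}\,e^{-zbC}d\tau .
\end{align*}
Adding these limits gives $\int_0^\infty He^{-zbC}(d_0^2-z^2C'^2)^{-1}d\tau=0$. Replace $b$ by $b/z$ and expand in $b$ and $z$. We find that $\int_0^\infty HC^mC'^{\,2m'}d\tau=0$ for all $m,m'\in\N_0$. By the Weierstrass theorem, the image of the finite signed measure $H(\tau)d\tau$ under the bounded curve $\Gamma=(C,C'^2)$ is zero.

\emph{Step 3: the curve does not retrace itself.} If $C\equiv0$, then $H=d_0h^2$ has integral zero, and we are done. Otherwise $C$ is a nonzero exponential polynomial with exponents in the open left half-plane. It tends to zero at $+\infty$ and is unbounded at $-\infty$. So it is invariant under no reflection and no nontrivial translation of $\R$.

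Suppose that $\Gamma(\tau_1)=\Gamma(\tau_2)$, with $\tau_1\ne\tau_2$ and $C'(\tau_1)\ne0$. Near $(\tau_1,\tau_2)$, the solutions of $C(\tau)=C(\tau')$ form an analytic graph $\tau'=\iota(\tau)$. Those with $\Gamma(\tau)=\Gamma(\tau')$ are the zeros of $\iota'^2-1$. These zeros are isolated, since otherwise $\iota$ would be a reflection or a translation preserving $C$. Hence only countably many points of $[0,\infty)$ share their image under $\Gamma$ with another point. For a compact interval $I$, the set $\Gamma^{-1}(\Gamma(I))$ therefore differs from $I$ by a null set, and $\int_IH\,d\tau=0$. Thus $H\equiv0$.
\end{proof}

\subsection{Skew-symmetry}\label{sec:skew}

Let $\Theta\subset\Theta_0$ be a nonempty open set on which $\theta\mapsto c$ is open. Fix $J$, an uncertain reaction $k$ of $\mathcal N_J$, and a regulator $i_0\in I_k$. We say that $J$ \emph{ignores} $(k,i_0)$ if the following holds for every $\theta\in\Theta$ and every admissible $D$: the law of $\xi_J$ under $\pi_f$ is the same for all $f$ in which $f_k$ is a function of $\xi_{i_0}$ and the other components vanish.

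The projection of \eqref{sde} on $\An(J)$ is the corresponding diffusion for $\mathcal N_J$, and its drift matrix is again stable. In this subsection and the next, all objects refer to $\mathcal N_J$.

Fix a flux vector $v$ that occurs in $\Theta$. We decompose $A$ into \emph{channels} $e$. A channel is located at a species $i$, and has the form $\phi_e=\phi_i$, a vector $\omega_e$ and a coefficient $t_e$. Each uncertain reaction $l$ gives one channel at each $i\in I_l$, with $\omega_e=\zeta_l$ and $t_e=t_{li}$. The first-order reactions with reactant $i$ together give one channel at $i$, with $\omega_e=\sum v_l\zeta_l$ and $t_e=1/y_i$. We discard channels with $\omega_e=0$. Then
\begin{align*}
A=\sum_et_e\,\omega_e\phi_e ,
\end{align*}
and the coefficients $(t_e)$ range over an open set. We regard them as independent variables.

For $j\ne i$, there is an arrow $i\to j$ exactly when some channel at $i$ has $\omega_e(j)\ne0$. Moreover, every species $i$ has a \emph{consuming} channel, that is, a channel at $i$ with $\omega_e(i)<0$. This is clear if an uncertain reaction decreases $i$. If none does, flux balance shows that the first-order vector $\sum v_l\zeta_l$ at $i$ has a nonpositive $i$-th entry. If this entry were zero, no other reaction would change $i$ and we would have $\phi_iA=0$, contrary to stability.

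The next lemma is a structural observability statement of a classical kind (see \cite{CM}). Given a species $j$, define the \emph{depth} of a vector as the length of the shortest directed path from its support to $j$.

\begin{lemma}\label{lem:obs}
\begin{itemize}
\item[(A)] Let $x\in W$. If $x$ has infinite depth, then $\phi_j(s-A)^{-1}x\equiv0$. If it has finite depth $n$, then $\phi_j(s-A)^{-1}x$ is a nonzero rational function of $(s,t)$, even after we set $t_e=0$ for all $e$ such that $\omega_e$ has depth at least $n$.
\item[(B)] For generic $t$, the only $x\in W$ with $\phi_je^{A\tau}x\equiv0$ for all $j\in J$ is $x=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The forms $\phi_i$ with $i\in\An(\{j\})$ span a space that is invariant under right multiplication by $A$. This proves the first claim. For the second we use induction on $n$. If $n=0$, take $t=0$. If $n>0$, choose a species $i$ with $x_i\ne0$ and a channel $e$ at $i$ whose vector has depth $n-1$. The derivative of our function in $t_e$ is the product of $\phi_j(s-A)^{-1}\omega_e$ and $\phi_i(s-A)^{-1}x$. The first factor is nonzero by induction, and the second is nonzero at $t=0$.

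For (B), note that $\det(s-A)$ is monic in $s$, affine in each $t_e$, equal to a power of $s$ at $t=0$, and not divisible by $s$. So each of its irreducible factors $P$ involves some $t_e$, and no factor is repeated. The polynomial $\phi_j\operatorname{adj}(s-A)\omega_e$ does not involve this $t_e$, and by (A) it is nonzero for some $j\in J$. Hence it is not divisible by $P$. For generic $t$, therefore, every eigenvalue of $A$ is simple and is a pole of some $\phi_j(s-A)^{-1}\omega_e$ with $j\in J$. The invariant subspace described in (B) then contains no complex eigenvector, and so it is zero.
\end{proof}

\begin{proposition}\label{prop:skew}
Suppose that $J$ ignores $(k,i_0)$, and let $U=\An(\{i_0\})$. For each $i\in U$ there is a vector $\eta_i$ with $\eta_i(i)=-1$, such that the vectors of all channels at $i$ are multiples of $\eta_i$. Put $\eta_j=0$ for $j\notin U$. Then every admissible $D$ satisfies
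\begin{align}\label{skew}
2D_{ij}+D_{ii}\,\eta_i(j)+D_{jj}\,\eta_j(i)=0\qquad(i\in U,\ j\in\An(J)).
\end{align}
Moreover, for generic $t$, the vector $w=-A^{-1}\zeta_k$ satisfies $w_J=0$ and $w_{i_0}\ne0$.
\end{proposition}

\begin{proof}
Put $\psi=\phi_{i_0}$ and $\zeta=\zeta_k$. Lemma \ref{lem:burke} applies to every $\varphi$ in the span of $\{\phi_j:j\in J\}$. A vector space is not the union of two proper subspaces, so one of the two alternatives holds for all such $\varphi$. Since $\zeta\ne0$, Lemma \ref{lem:obs}(B) shows that $\psi\zeta\ne0$ and
\begin{align}\label{G}
A\Sigma\psi^T=a\zeta,\qquad a=-\frac{\psi D\psi^T}{2\psi\zeta},
\end{align}
for all $t$ in a nonempty open set $\mathcal T$ on which $A$ is stable. This gives $w_{i_0}=-\psi\Sigma\psi^T/a\ne0$. The constant perturbation $f_k=1$ translates $\xi$ by $w$, so $w_J=0$.

\emph{Step 1: a quadratic identity.} For a rational function of $(s,t)$, a bar denotes the substitution $s\mapsto-s$. For imaginary $s$ and real $t$ this is complex conjugation. Let
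\begin{align*}
\Psi=s\psi(s-A)^{-1},\qquad z=(s-A)^{-1}\big(D\bar\Psi^T+a\zeta\big).
\end{align*}
We have $s(\bar\Psi-\psi)=-\bar\Psi A$. With \eqref{G} and the Lyapunov equation, this gives
\begin{align*}
(s-A)\Sigma(\bar\Psi-\psi)^T=-(\Sigma A^T+A\Sigma)\bar\Psi^T+a\zeta=D\bar\Psi^T+a\zeta .
\end{align*}
So $z=\Sigma(\bar\Psi-\psi)^T$ for $t\in\mathcal T$. In particular,
\begin{align}\label{nopole}
z\text{ is analytic on }\{\re s<0\}\times\mathcal T .
\end{align}
Furthermore $\Psi(D\bar\Psi^T+a\zeta)=s\psi z=-\bar\Psi A\Sigma\psi^T=-a\bar\Psi\zeta$. Thus, as an identity of rational functions,
\begin{align}\label{sphere}
\Psi D\bar\Psi^T+a(\Psi+\bar\Psi)\zeta=0 .
\end{align}

\emph{Step 2: varying one coefficient.} For channels $e$ and $e'$, define
\begin{align*}
u_e=\phi_e(s-A)^{-1},\quad F_e=\Psi\omega_e,\quad G_{ee'}=u_e\omega_{e'},\quad \Phi_{ee'}=u_eD\bar u_{e'}^T,\quad m_e=\phi_ez=u_e(D\bar\Psi^T+a\zeta).
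\end{align*}
By Lemma \ref{lem:obs}(A), $F_e\not\equiv0$ exactly when $\omega_e$ does not vanish on $U$. We call such a channel \emph{active}. Active channels are located in $U$.

If $t_e$ is increased by $\tau$, the rank-one resolvent formula gives
\begin{align}\label{update}
\Psi\mapsto\Psi+bF_eu_e,\qquad u_{e'}\mapsto u_{e'}+b\,G_{e'e}u_e,\qquad\text{where }\ \frac1b=\frac1\tau-G_{ee}.
\end{align}
Insert this in \eqref{sphere} and divide by $b\bar b$. We obtain
\begin{align*}
F_em_e\big(\tau^{-1}-\bar G_{ee}\big)+\bar F_e\bar m_e\big(\tau^{-1}-G_{ee}\big)+F_e\bar F_e\Phi_{ee}=0
\end{align*}
for all $\tau$. For an active channel, the ratio $L_e=m_e/\bar F_e$ therefore satisfies
\begin{align}\label{ratio}
\bar L_e=-L_e,\qquad\Phi_{ee}=L_e\,(\bar G_{ee}-G_{ee}).
\end{align}

\emph{Step 3: the ratio does not depend on $t$.} Let $e$ be active, and let $e'$ be a channel such that $\phi_{e'}$ is not proportional to $\phi_e$. We claim that $L_e$ does not depend on $t_{e'}$.

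If $e'$ is not active, then $0=\partial F_{e'}/\partial t_e=F_eG_{ee'}$. So $G_{ee'}=0$, the row $u_e$ does not depend on $t_{e'}$, and the claim follows from \eqref{ratio}.

If $e'$ is active, increase $t_{e'}$ by $\tau$ and let $1/b=1/\tau-G_{e'e'}$. By \eqref{ratio} for $e'$, we have $m_{e'}+\bar b\bar F_{e'}\Phi_{e'e'}=m_{e'}\bar b/b$. Hence \eqref{update} gives
\begin{align*}
m_e\mapsto m_e+\bar b\,\big(\bar F_{e'}\Phi_{ee'}+G_{ee'}m_{e'}\big),\qquad\bar F_e\mapsto\bar F_e+\bar b\,\bar F_{e'}\bar G_{e'e}.
\end{align*}
So $L_e$ is a fractional linear function of $\tau$. Take generic imaginary $s$ and real $t$. By \eqref{ratio}, this function is purely imaginary for real $\tau$. If it were not constant, it would take arbitrarily small values there. However, \eqref{ratio} and the positive definiteness of $D$ show that $|L_e|$ is at least a constant times $\|u_e\|$. By \eqref{update}, $u_e$ moves on a complex line with direction $u_{e'}$. This line misses the origin, because $\phi_e$ and $\phi_{e'}$ are independent. The claim follows.

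We can therefore compute $1/L_e=(\bar G_{ee}-G_{ee})/\Phi_{ee}$ with all these $t_{e'}$ equal to zero. Then $A=\omega\phi_e$ for some vector $\omega$, so $u_e=\phi_e/(s-\phi_e\omega)$ and $1/L_e=2s\,\phi_e\omega_e/(\phi_eD\phi_e^T)$. By \eqref{ratio} this is not zero. We conclude that an active channel $e$ at a species $i$ has $\omega_e(i)\ne0$ and
\begin{align}\label{active}
m_e=-\frac{a_e\bar F_e}{s},\qquad a_e=-\frac{D_{ii}}{2\omega_e(i)} .
\end{align}

\emph{Step 4: the other channels.} Let $j\notin U$, and let $e$ be a consuming channel at $j$. It is not active, so $\Psi$ does not depend on $t_e$, and $\partial^nm_e/\partial t_e^n=n!\,G_{ee}^nm_e$. For $t\in\mathcal T$, none of these functions has a pole in $\re s<0$, by \eqref{nopole}. But $G_{ee}$ does have a pole there, since $A$ is stable and $sG_{ee}\to\omega_e(j)\ne0$ as $s\to\infty$. Hence $z_j=m_e\equiv0$.

For $j\in U$, a consuming channel $e$ at $j$ is active, and we put $\gamma_j=a_e\omega_e$. With $\gamma_j=0$ for $j\notin U$, we have shown that
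\begin{align*}
z_j=-\bar\Psi\gamma_j/s\qquad\text{for all }j .
\end{align*}
If $e$ is any inactive channel, $z$ therefore does not depend on $t_e$. Since $\partial z/\partial t_e=(s-A)^{-1}\omega_em_e$, we get $m_e\equiv0$. As $z_j\not\equiv0$ for $j\in U$, every channel located in $U$ is active.

\emph{Step 5: conclusion.} Take the $j$-th coordinate of the identity $(s-A)z=D\bar\Psi^T+a\zeta$. Insert \eqref{active} and the relation $\bar\Psi=\psi-s^{-1}\sum_et_e\bar F_e\phi_e$. We find that
\begin{align*}
\frac1s\sum_{e\text{ active}}t_e\bar F_e\,Z_e
\end{align*}
is constant, where $Z_e=D_{ij}+a_e\omega_e(j)+\gamma_j(i)$ for a channel $e$ at $i$. Taking $t=0$ shows that the constant is zero. Suppose that some $Z_e\ne0$, and choose such an $e$ whose vector has minimal depth relative to $i_0$. Set to zero the coefficients of all other channels of equal or greater depth. Only the term $t_e\bar F_eZ_e$ remains, and it is nonzero by Lemma \ref{lem:obs}(A). This contradiction shows that all $Z_e$ vanish.

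Since $j$ was arbitrary, $a_e\omega_e$ is the same vector $\gamma_i$ for all channels at $i$. With $\eta_i=2\gamma_i/D_{ii}=-\omega_e/\omega_e(i)$, which does not depend on $D$, the equation $Z_e=0$ is \eqref{skew}.
\end{proof}

\subsection{From skew-symmetry to migration modules}\label{sec:module}

\begin{proposition}\label{prop:module}
If $J$ ignores $(k,i_0)$, then $U=\An(\{i_0\})$ is a migration module of $\mathcal N_J$, and $k$ is a departure from a station disjoint from $J$.
\end{proposition}

\begin{proof}
Write $i\sim j$ if $\phi_i$ and $\phi_j$ are proportional. If $i\in U$ and $j\sim i$, then a reaction that decreases $j$ also changes $i$, and so $j\in U$. The stations will be the equivalence classes in $U$. Let $q_0$ be the class of $i_0$. Since $w_J=0$ and $w_{i_0}\ne0$, this class is disjoint from $J$.

\emph{Step 1: regulators lie in one class.} Suppose that $\eta_i(j)\eta_j(i)=1$. Multiplying \eqref{skew} by $\eta_i(j)$ shows that the form $\eta_i(j)\phi_i+\phi_j$ has zero variance under $D$. Therefore
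\begin{align}\label{prop}
\eta_i(j)\,\eta_j(i)=1\quad\Longrightarrow\quad i\sim j .
\end{align}
Suppose that a reaction is regulated by $i\in U$ and by another species $j$. Its vector is a multiple of $\eta_i$, so it changes $i$ and $j\in U$. Its vector is then also a multiple of $\eta_j$, and \eqref{prop} gives $i\sim j$. Thus a reaction regulated by $i$ can decrease only species in the class of $i$. Since $\eta_i$ is a positive multiple of the vector of a consuming channel, we get $\eta_i(j)\ge0$ for $j\not\sim i$.

\emph{Step 2: an arrow leaves every class.} If $\phi_{i'}=b\phi_i$, then comparing \eqref{skew} for $i$ and $i'$ gives $\eta_i=b\eta_{i'}$. If $\eta_i$ vanished outside the class of $i$, no arrow would leave this class. As $i$ is an ancestor of $i_0$ and of $J$, the class would equal $q_0$ and meet $J$, which is false. So
\begin{align}\label{leave}
\text{for each }i\in U\text{ there is }j\not\sim i\text{ with }\eta_i(j)>0 .
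\end{align}
It follows that the constant $b$ above is positive. Hence $\eta_i$ is negative on the whole class of $i$.

\emph{Step 3: the vectors $\sigma_q$.} Suppose first that $i\in q$ regulates an uncertain reaction $m$, and take $j$ as in \eqref{leave}. If $m$ were dispersive, \eqref{skew} would hold for two matrices that differ by a positive multiple of $\eta_i\eta_i^T$. Subtracting would give
\begin{align*}
-2\eta_i(j)+\eta_i(j)+\eta_i(j)^2\eta_j(i)=0,
\end{align*}
contrary to \eqref{prop}. So no uncertain reaction regulated by $q$ is dispersive.

For each $i'\in q$, the sum $\sum c_l\zeta_l$ over the first-order reactions with reactant $i'$ is a multiple of $\zeta_m$, by Proposition \ref{prop:skew}. This holds for all $\theta\in\Theta$, and hence for an open set of $c$. So each of these $\zeta_l$ is itself a multiple of $\zeta_m$. Thus every reaction regulated by $q$ has a vector that is a multiple of $\eta_i$. The multiple is positive, because the reaction cannot decrease $j$. Each of these vectors is also an integer multiple of $\zeta_m$. For an uncertain reaction this integer is $1$ by symmetry. For a first-order reaction it is $1$ because only one molecule is consumed. So all reactions regulated by $q$ have the vector $\zeta_m$, and we let $\sigma_q$ be the restriction of $-\zeta_m$ to $q$.

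Now suppose that $q$ regulates only first-order reactions. A reaction that decreases one member of $q$ decreases them all, so $q$ is a single species. We let $\sigma_q$ be its unit vector.

In both cases, part (B) of Definition \ref{def:module} holds, and every reaction changes $x_q$ by an integer multiple of $\sigma_q$.

\emph{Step 4: arrivals and departures.} Let $\mathcal R$ be the set of reactions that change or are regulated by $U$. Each $l\in\mathcal R$ is either unregulated, in which case we write $\zeta_l=p_l$, or regulated by a single class $q$, in which case we write $\zeta_l=p_l-\sigma_q$. In both cases $p_l\ge0$.

Let $V_q=\sum v_l$ and $\hat\zeta_q=\sum v_l\zeta_l$, where the sums are over the reactions regulated by $q$. For $i\in q$, put $n_i=\sigma_q(i)$ and $\hat\zeta_i=\hat\zeta_q$. This vector is a positive multiple of $\eta_i$. For $j\notin U$, put $n_j=0$ and $\hat\zeta_j=0$. Flux balance says that $\sum_{\mathcal R}v_lp_l(i)=n_iV_q$. Expanding $D=D_0$, we obtain for $i\in q$ and $j\notin q$
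\begin{align*}
D_{ii}&=-2n_i\hat\zeta_i(i)+\sum_{l\in\mathcal R}v_l\,p_l(i)\big(p_l(i)-n_i\big),\\
D_{ij}&=-n_i\hat\zeta_i(j)-n_j\hat\zeta_j(i)+\sum_{l\in\mathcal R}v_l\,p_l(i)p_l(j).
\end{align*}
Each $p_l(i)$ is a multiple of $n_i$. So the first line gives $D_{ii}\eta_i/2=(n_i+\epsilon_i)\hat\zeta_i$ with $\epsilon_i\ge0$, and $\epsilon_i=0$ only if $p_l(i)\in\{0,n_i\}$ for all $l\in\mathcal R$. Put $\epsilon_j=0$ for $j\notin U$. Then \eqref{skew} becomes
\begin{align*}
\sum_{l\in\mathcal R}v_l\,p_l(i)p_l(j)+\epsilon_i\hat\zeta_i(j)+\epsilon_j\hat\zeta_j(i)=0 .
\end{align*}
All the terms are nonnegative, so they all vanish. By \eqref{leave} we get $\epsilon_i=0$. Hence each $p_l$ either equals some $\sigma_q$ or vanishes on $U$. This is part (A) of Definition \ref{def:module}, and $k$ is a departure from $q_0$.

\emph{Step 5: the module is open.} The fluxes $v$ form a positive balanced flow on the stations, and every station leads to $q_0$. Suppose that $q_0$ leads to an exit. The set of stations that cannot be reached from an arrival has no inflow, and hence no outflow. So it is empty, and part (C) holds.

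Suppose that $q_0$ does not lead to an exit. The set of stations reachable from $q_0$ has no outflow, and hence no inflow. It therefore contains all stations, the routing is irreducible, and there are no arrivals or exits. No arrow leaves $U$, so $J$ meets some station $q_1\ne q_0$.

Let $\psi_q=\phi_i/n_i$ for $i\in q$. Then $\sum_q\psi_q=0$ on $W$. By Step 3,
\begin{align}\label{block}
\sum_{l\text{ regulated by }q}\zeta_l\rho_l=b_q\,\hat\zeta_q\psi_q ,
\end{align}
where $b_q$ is either $1/y_i$ or a non-constant affine function of the slopes. We take $t$ generic, so that every $b_q\ne0$. The equation $Aw=-\zeta_k$, restricted to $U$, reads $\sum_qb_q(\psi_qw)\hat\zeta_q=-\hat\zeta_{q_0}/V_{q_0}$. By irreducibility, the only linear relation among the $\hat\zeta_q$ is that their sum is zero. So $b_q\psi_qw$ has the same value for all $q\ne q_0$. This value is zero, because $\psi_{q_1}w=0$. Then $\psi_{q_0}w=0$ as well, contrary to $w_{i_0}\ne0$.
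\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{quant}}\label{sec:final}

We return to the full network. Let $w=-A^{-1}\zeta_k$. The quantities $w_i$ and $\Delta_l$ are rational functions of $\theta$. Choose $\Theta$ as in Section \ref{sec:skew} so that each of them vanishes either everywhere or nowhere on $\Theta$. Call an uncertain reaction $l$ \emph{displaced} if $w_i\ne0$ for some $i\in I_l$.

\begin{lemma}\label{lem:final}
Suppose that for all $\theta\in\Theta$ and admissible $D$, the law of $\xi_J$ under $\pi_f$ does not depend on $f_k$, provided that the other nonzero components of $f$ belong to displaced reactions. Then $J$ is shielded from $k$.
\end{lemma}

\begin{proof}
We may assume that $k$ belongs to $\mathcal N_J$, and we work in $\mathcal N_J$. If $I_k\ne\emptyset$, Proposition \ref{prop:module} applies. We show that $I_k=\emptyset$ is impossible.

Suppose that $I_k=\emptyset$, so that $\zeta_k\ge0$. Let $Y\ne\emptyset$ be the support of $w$. A constant $f_k$ translates $\xi$ along $w$, so $Y\cap J=\emptyset$.

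Suppose that $i\in Y$ regulates an uncertain reaction $l$ of $\mathcal N_J$. Let $f_l=g(\xi_i)$ with $g$ compactly supported. Setting $f_k=a$ has the same effect as replacing $g$ by $g(\cdot+aw_i)$ and then translating $\xi$ by $aw$. So the law of $\xi_J$ is unchanged when $g$ is shifted. By \eqref{cont}, letting $a\to\infty$ shows that it is the same as for $g=0$. A second use of \eqref{cont} removes the restriction on the support. Hence $J$ ignores $(l,i)$, and by Proposition \ref{prop:module} the class of $i$ is a station.

Partition $Y$ into blocks $q$, namely these stations and the remaining single species. The latter regulate only first-order reactions. Each reaction regulated by $Y$ is regulated by one block only, and decreases nothing outside that block. Formula \eqref{block} holds for every block. So for generic $t$ the equation $Aw=-\zeta_k$ reads
\begin{align}\label{shift}
\zeta_k+\sum_qu_q\hat\zeta_q=0,\qquad\text{with all }u_q\ne0 .
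\end{align}
Suppose that $u=\min_qu_q$ is negative, and let $Y_-$ be the union of the blocks where the minimum is attained. Combining \eqref{shift} with flux balance gives, for $i\in Y_-$,
\begin{align*}
\zeta_k(i)+\sum_q(u_q-u)\hat\zeta_q(i)+|u|\sum_{l:\,I_l\cap Y=\emptyset}v_l\zeta_l(i)=0 .
\end{align*}
All the terms are nonnegative, so they all vanish. Hence no arrow enters $Y_-$, and $\zeta_k$ vanishes on $Y_-$. By Lemma \ref{lem:obs}(A), $w$ vanishes on $Y_-$, which is absurd.

So all $u_q$ are positive. The coordinates of \eqref{shift} outside $Y$ now show that no arrow leaves $Y$. Since $Y\subset\An(J)$, it meets $J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{quant}]
Sufficiency was proved in Section \ref{sec:suff}. Suppose that the output adapts to $k$. Since $\theta\mapsto c$ is open, we can shrink $\Theta$ so that $c(\theta)$ avoids the exceptional set in Definition \ref{def:adapt}. By Proposition \ref{prop:limit}, the limiting output does not depend on $f_k$. This is the only fact that we use below, so Theorem \ref{quant} follows by contraposition.

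For the law of $X_J$, Lemma \ref{lem:final} shows at once that $J$ is shielded.

For the output \eqref{output}, we know that $\sum_l\Delta_l\int f_l\,d\pi_f$ does not depend on $f_k$. Taking $f_k$ constant and the other components zero gives $\Delta_k=0$ on $\Theta$. Differentiating $\Delta_k=\beta_k+(\alpha+\sum_l\beta_l\rho_l)w$ gives
\begin{align*}
0=\frac{\partial\Delta_k}{\partial t_{li}}=\Delta_l\,w_i .
\end{align*}
So $\Delta_l=0$ for every displaced reaction $l$. This is the transitivity of influence of the deterministic theory \cite{BF,HGK}.

Let $m$ be an uncertain reaction with $\Delta_m\ne0$. It is neither $k$ nor displaced. Take a perturbation supported on $k$ and the displaced reactions, and add the component $f_m=\epsilon g(\xi_{I_m})$. The limiting output is then $\epsilon\Delta_m\int g\,d\pi_f$. So $\int g\,d\pi_f$ does not depend on $f_k$, and by \eqref{cont} this remains true at $\epsilon=0$. As $g$ is arbitrary, Lemma \ref{lem:final} shows that $I_m$ and all its subsets are shielded from $k$.

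Hence the row $r$ in \eqref{control}, extended in any way to $\R^d$, satisfies part (A) of Definition \ref{def:int}. The definition of $r$ says that $\alpha+\sum_l\Delta_l\rho_l=0$ on $W$. The uncertain reactions contribute only shielded coordinates to this sum, which gives part (B).

Thus an integrator exists for all $c$ in the open set $c(\Theta)$. Its existence is the solvability of a linear system whose coefficients are polynomials in $c$. Comparing the generic ranks of the matrix and the augmented matrix, we conclude that it exists for generic $c$.
\end{proof}

\section{Illustrative Examples}\label{sec:example}

In these examples, the regulators of each reaction are its reactants. The first two networks satisfy Assumption \ref{ass} by Remark \ref{rem:ass}.

Consider first the network \eqref{chain}, and let $k$ be its second reaction. For $b=1$, the species $S_1$ forms a migration module, so the law of $X_2$ adapts. For $b\ge2$, the first reaction supplies $b$ molecules while the second removes one. So $\{2\}$ is not shielded, and the law of $X_2$ does not adapt. If the third reaction is first-order, then $r=(1,1)/c_3$ is an integrator for $o(x)=x_2$, and $\E X_2=b\lambda_1/c_3$. If it is uncertain, Corollary \ref{cor:loc} shows that $\E X_2$ does not adapt.

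Next consider the following network from \cite{HHK}:
\begin{align*}
\emptyset\stackrel{1}{\longrightarrow}S_1\stackrel{2}{\longrightarrow}S_2\stackrel{3}{\longrightarrow}S_3\stackrel{4}{\longrightarrow}S_4\stackrel{5}{\longrightarrow}S_1,\qquad S_3\stackrel{6}{\longrightarrow}\emptyset .
\end{align*}
In the deterministic model, the concentration of $S_3$ and all six fluxes adapt to each $k\in\{2,3,5\}$, for arbitrary rate laws. Suppose that all reactions are uncertain. A migration module would contain all four species, and reactions $4$ and $6$ violate part (B) of Definition \ref{def:module}. So no nonempty set is shielded, and no mean copy number adapts. The fluxes of reactions $1$ and $6$ adapt, with $r=0$ and $r=(1,1,1,1)$ respectively. None of the four fluxes around the cycle adapts, because summing part (A) of Definition \ref{def:int} over $l=2,\dots,5$ would give $1=0$. If instead reactions $4$ and $6$ are first-order, the whole network is a migration module. The joint law of the three species other than the reactant of $k$ then adapts.

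Finally consider the antithetic controller of \cite{BGK}:
\begin{align*}
\emptyset\stackrel{1}{\longrightarrow}Z_1,\quad S\stackrel{2}{\longrightarrow}S+Z_2,\quad Z_1+Z_2\stackrel{3}{\longrightarrow}\emptyset,\quad Z_1\stackrel{4}{\longrightarrow}Z_1+S,\quad S\stackrel{5}{\longrightarrow}\emptyset .
\end{align*}
If the sensing reaction $2$ is first-order, then $(z_1-z_2)/c_2$ is an integrator, and we recover the known adaptation of the mean of $S$ to reactions $3$, $4$ and $5$. If all five reactions are uncertain, the deterministic concentration of $S$ still adapts to these three. In the stochastic model the mean sensing flux adapts, but the mean of $S$ has no integrator. By Theorem \ref{quant}, near any stable positive equilibrium, each of the three reactions can then shift the mean of $S$ in the truncated chain by an amount of order $\sqrt N$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
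We use perturbed test functions, as is customary for diffusion approximations with fast variables (see \cite{KKP}). We first fix a small $\delta>0$, and take $\epsilon$ from Assumption \ref{ass}(B). We then choose $\Theta_0$ and a number $\epsilon'>0$ sufficiently small. Write $\xi=(x-x^N)/\sqrt N$. The letter $M$ denotes constants that do not depend on $N$.

\emph{The kinetics.} Suppose that $D$ corresponds to a dispersive reaction $m$. The case $D=D_0$ is obtained by deleting every term that contains $\epsilon'$. Characters of $\Z^{I_m}$ separate points from subgroups. So there is a real row $\vartheta$, supported on $I_m$, such that the numbers $\chi_l=e^{\ii\vartheta\zeta_l}$ are not all equal to $1$, while $\chi_m=1$. Let
\begin{align*}
\chi(x)=e^{\ii\vartheta(x-x^N)},\qquad\Lambda=\sum_lv_l(\chi_l-1),
\end{align*}
and note that $\re\Lambda<0$.

First-order reactions receive the constants $c(\theta)$. For uncertain $l$, we obtain $\tilde\lambda^N_l$ from $\lambda^N_l$ by adding
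\begin{align*}
N\Big[v_l-\mu_l(y)+\sum_{i\in I_l}\big(t_{li}-\partial_i\mu_l(y)\big)\Big(\frac{x_i}N-y_i\Big)+\frac{f_l(\xi)}{\sqrt N}+\ind_{\{l=m\}}\,\epsilon'\re\chi(x)\Big]
\end{align*}
at those $x$ with $|x_i/N-x^*_i|\le3\delta$ for all $i\in I_l$. The result is a function of $x_{I_l}$. For large $N$, its ratio to $\lambda_l^N$ is as close to $1$ as we wish, so Assumption \ref{ass}(B) applies. On $B_{3\delta}$, every reaction satisfies
\begin{align}\label{expand}
\tilde\lambda_l^N=Nv_l+\ind_{\{l=m\}}N\epsilon'\re\chi+\sqrt N\big(\rho_l\xi+f_l(\xi)\big)+O(1+\|\xi\|^2),
\end{align}
where the constant in front of $\|\xi\|^2$ depends only on the second derivatives of $\mu_l$.

\emph{The corrector.} Let $\tilde\xi=\xi-N^{-1/2}\epsilon'\zeta_m\re(\chi/\Lambda)$. Reaction $l$ changes $\tilde\xi$ by $z_l/\sqrt N$, where
\begin{align*}
z_l=\zeta_l-\epsilon'\zeta_m\re\big(\chi\,(\chi_l-1)/\Lambda\big).
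\end{align*}
We have $z_m=\zeta_m$ and $\sum_lv_lz_l=-\epsilon'\zeta_m\re\chi$. So the terms of order $\sqrt N$ cancel in the drift of $\tilde\xi$. On $B_{3\delta}$, its drift and its infinitesimal covariance are
\begin{align}\label{driftcov}
\sum_l\big(\rho_l\xi+f_l(\xi)\big)z_l+O\Big(\frac{1+\|\xi\|^2}{\sqrt N}\Big),\qquad
\sum_lv_lz_lz_l^T+\epsilon'(\re\chi)\,\zeta_m\zeta_m^T+O\Big(\frac{1+\|\xi\|}{\sqrt N}\Big).
\end{align}

\emph{Tightness.} If $\delta$, $\epsilon'$ and $\Theta_0$ are small, \eqref{driftcov} gives
\begin{align}\label{lyap}
\mathbb AQ(\tilde\xi)\le M-\tfrac12\|\xi\|^2\qquad\text{on }B_\delta .
\end{align}
Multiply $Q(\tilde\xi)$ by a smooth function of $x/N$ which equals $1$ on $B_{2\delta}$ and vanishes outside $B_{5\delta/2}$. The product has finite support and bounded increments. So its image under $\mathbb A$ has mean zero and is $O(N)$ everywhere. By Assumption \ref{ass}(B), the complement of $B_\delta$ has probability $O(1/N)$. Hence $\E[\|\xi\|^2\ind_{B_\delta}]\le M$. The same assumption gives $\E[\|\xi\|\ind_{B_\delta^c}]\to0$. Thus the laws of $\xi$ are tight and uniformly integrable.

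\emph{Identification of the limit.} Let $G\in C_c^\infty(W)$. By \eqref{driftcov} and Taylor's formula,
\begin{align*}
\mathbb AG(\tilde\xi)=\sum_{|p|\le2}\chi^pG_p(\xi)+O(N^{-1/2})
\end{align*}
uniformly, for certain smooth, compactly supported functions $G_p$. If the numbers $\chi_l^p$ are not all equal to $1$, then $\Lambda_p=\sum_lv_l(\chi_l^p-1)\ne0$, and
\begin{align*}
N^{-1}\mathbb A\big(\chi^pG_p(\xi)\big)=\Lambda_p\,\chi^pG_p(\xi)+O(N^{-1/2}).
\end{align*}
So the mean of $\chi^pG_p(\xi)$ tends to zero. This covers $p=\pm1$. For the values of $p$ that are not covered, $\chi^p=1$ on $\mathcal S_N$. Their terms add up to $\mathcal LG(\xi)$, with $D=D_0+\kappa_m\zeta_m\zeta_m^T$ and
\begin{align*}
\kappa_m(v)=\frac{\epsilon'^2}{2|\Lambda|^2}\sum_lv_l|\chi_l-1|^2>0,
\end{align*}
except that this value is doubled if all $\chi_l^2=1$. Hence $\mathcal LG$ has mean zero under every limit law, and the limit is $\pi_f$.

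\emph{Means.} By \eqref{expand}, the moment bounds and Assumption \ref{ass}(B),
\begin{align*}
N^{-1/2}\big(\E\tilde\lambda^N_l(X)-Nv_l\big)\longrightarrow\int\big(\rho_l\xi+f_l(\xi)\big)\,d\pi_f
\end{align*}
for $l\ne m$. The same holds for $l=m$, by \eqref{balance} and the stationarity relation $A\int\xi\,d\pi_f+\sum_l\zeta_l\int f_l\,d\pi_f=0$. Using this relation to eliminate $\int\xi\,d\pi_f$ gives \eqref{meanlimit}.

\emph{The truncated chain.} Take $x^N=\lfloor Ny\rfloor$, where $\|y-x^*\|_\infty<\delta/2$. Redirecting a jump to $x^N$ lowers $Q(\tilde\xi)$ by at least a constant times $N$. So \eqref{lyap} shows directly that $\E\|\xi\|^2\le M$, and that redirections occur at mean rate $O(1/N)$. They therefore contribute $O(1/N)$ to the identities for bounded test functions, and $O(1)$ to \eqref{balance}. The rest of the argument is unchanged.
\end{proof}

\end{document}
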